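\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\def\ac{^{\mathrm{ac}}}
\def\jc#1{^{#1\text{-}\mathrm{jc}}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\M{\mathfrak M}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fh{\mathfrak h}
\def\fj{\mathfrak j}
\def\fs{\mathfrak s}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\V{\mathbb V}
\def\Z{\mathbb Z}
\def\dd{\mathrm d}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
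\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}

\title{Recovering a singularity from its local jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over an algebraically closed field of characteristic zero, a reduced singularity is determined up to formal isomorphism by the abstract isomorphism classes of its local jet schemes. For an arbitrary formal germ, these schemes remember exactly the quotient by the arc closure of the zero ideal. An isolated hypersurface singularity is determined among hypersurfaces by a single local jet scheme, whose order can be chosen in terms of the dimension and the Tjurina number.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A closed point $x$ of a finite-type $k$-scheme $X$ gives rise to a sequence of affine schemes $J_\ell(X)_x$, the local jet schemes, which parametrize maps $\Spec k[t]/t^{\ell+1}\to X$ centered at $x$. Their dimensions already compute subtle invariants, such as log canonical thresholds and Mather--Jacobian discrepancies (see \cite{Mus,IR}). It is natural to ask whether the schemes themselves form a complete invariant.

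Since $J_\ell(X)_x$ depends only on the completed local ring, we use the word \emph{germ} for a complete Noetherian local $k$-algebra $R$ with residue field $k$, and write $J_\ell(R)_o$ for its local jet schemes.

\begin{quest}[abstract local isomorphism problem]
Suppose that $J_\ell(R)_o$ and $J_\ell(S)_o$ are isomorphic $k$-schemes for every $\ell$. Must the germs $R$ and $S$ be isomorphic?
\end{quest}

The global analogue has a negative answer: Ishii and Winkelmann \cite{IW} found nonisomorphic varieties all of whose jet schemes are isomorphic. With this example in mind, de Fernex, Ein, and Ishii \cite{DEI} studied Hauser's \emph{local isomorphism problem}, in which the isomorphisms of local jet schemes are assumed to come from a given morphism of germs. They showed that the obstruction is an ideal $(0)\ac$, the arc closure of zero, and that it vanishes for reduced schemes, hypersurfaces, and homogeneous germs. Mallory \cite{Mal} continued this study for general Noetherian local algebras. In both papers the given morphism reduces the problem to a comparison of two ideals in one ring. Without a morphism there is no such reduction, and as far as we know the question above was open even for isolated hypersurface singularities.

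We answer it for all germs:

\begin{thm}\label{main}
For germs $R$ and $S$, the following are equivalent:
\begin{enumerate}
\item $J_\ell(R)_o\cong J_\ell(S)_o$ as $k$-schemes for infinitely many $\ell$;
\item $R/(0)\ac\cong S/(0)\ac$ as $k$-algebras.
\end{enumerate}
\end{thm}

The isomorphisms in (1) need not respect the truncation maps, the gradings, or the constant jets.

\begin{cor}\label{reduced}
Suppose that each of $R$ and $S$ is reduced or a hypersurface. If $J_\ell(R)_o\cong J_\ell(S)_o$ for infinitely many $\ell$, then $R\cong S$.
\end{cor}

By Artin approximation \cite[Corollary~2.6]{Art}, two pointed varieties with isomorphic local jet schemes therefore have a common \'etale neighborhood. Some hypothesis is needed in the corollary. Although \cite[Theorem~1.1]{Mal} asserts that $(0)\ac=0$ for every germ, this fails in characteristic zero (Example~\ref{milnor}); we use no result of that paper.

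Theorem~\ref{main} comes from a uniform statement about one jet scheme at a time. Write $(0)\jc d$ for the $d$-jet closure of zero; dividing by it gives the smallest quotient of a germ with the same local $d$-jets.

\begin{thm}\label{uniform}
For all $n$ and $d$ there is an integer $\ell_0$ with the following property. If $R$ has embedding dimension at most $n$ and $J_\ell(R)_o\cong J_\ell(S)_o$ for one $\ell\ge\ell_0$, then $R/(0)\jc d\cong S/(0)\jc d$.
\end{thm}

This yields a counterpart for jet schemes of the Mather--Yau theorem \cite{MY}:

\begin{cor}\label{hyper}
For all $n$ and $\tau$ there is an integer $\ell_0$ with the following property. Let $R=k[[x_1,\dots,x_n]]/(f)$ and $S=k[[x_1,\dots,x_n]]/(g)$ be germs, where $f$ has Tjurina number at most $\tau$. If $J_\ell(R)_o\cong J_\ell(S)_o$ for one $\ell\ge\ell_0$, then $R\cong S$.
\end{cor}

The proof has three parts. First, we let $\ell$ tend to infinity and study the endomorphisms of the tangent sheaf of the jet scheme. Away from smooth factors, these turn out to be simultaneously triangular differential operators in $t$, which forces the linear part of any isomorphism to be triangular. Second, we use this to obtain isomorphisms between certain multigraded algebras, the polarizations of the two germs. These isomorphisms form torsors under solvable groups, and the Graham--Rothschild theorem lets us average them into maps given by iterated integrals. Third, we show that the algebra of iterated integrals retracts onto the germ, once a suitable part of the arc closure has been removed. The retraction turns the iterated integrals into an ordinary change of coordinates.

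Section~\ref{jets} collects background on local jets and their closures. Section~\ref{averaging} proves the averaging result, and Section~\ref{integrals} constructs the retraction; the two are combined in Section~\ref{polar}. Section~\ref{endos} treats endomorphisms of the tangent sheaf. We prove the results above in Section~\ref{proofs}, and close with some open problems in Section~\ref{questions}.

\section{Local jet schemes and jet closures}\label{jets}

We write a germ as $R=P/I$, where $P=k[[x_1,\dots,x_n]]$ and $I=(f_1,\dots,f_c)\subset\m^2$. The letter $\m$ denotes the maximal ideal of whichever germ is under discussion. Let $f$ be the column of the $f_j$, let $Df$ be its Jacobian matrix, and let $\Omega_R=\bigoplus R\,\dd x_i/(\dd f_1,\dots,\dd f_c)$.

The scheme $J_\ell(R)_o\subset\mathbb A^{n\ell}$ has as its $A$-points the local $\ell$-jets
$$\xi\in(tA[t]/t^{\ell+1})^n\quad\text{with}\quad f(\xi)=0.$$
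We call the point $\xi=0$ the \emph{vertex}; the tangent space there has dimension $n\ell$. The substitutions $t\mapsto\lambda t$ contract $J_\ell(R)_o$ to the vertex as $\lambda\to0$. An abstract isomorphism may move the vertex, but this does no harm:

\begin{lem}\label{vertex}
If $J_\ell(R)_o\cong J_\ell(S)_o$, then for every $e$ the local rings at the two vertices are isomorphic modulo the $e$-th powers of their maximal ideals. In particular, if $\ell\geq1$ then $R$ and $S$ have the same embedding dimension.
\end{lem}

\begin{proof}
Identify the two schemes with a single scheme $Z$, which then has two vertices $o,o'$ and a contraction to each. For a closed point $p$ put $A_p=\mathcal O_{Z,p}/\m_p^e$. These algebras are the fibers of a coherent sheaf of algebras on $Z$, the sheaf of principal parts. Pull it back along the orbit map $\mathbb A^1\to Z$ of $o'$ under the contraction to $o$. The fibers over $\lambda\ne0$ are isomorphic to $A_{o'}$, and the fiber over $0$ is $A_o$. Hence $\dim A_{o'}\le\dim A_o$, and equality holds by symmetry.

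The pullback is therefore free. In the variety of algebra structures on a vector space of this dimension, $A_o$ thus lies in the closure of the $\GL$-orbit of $A_{o'}$. The same is true with $o$ and $o'$ exchanged. Since orbits are locally closed, the two orbits coincide.
\end{proof}

We will also need the following standard fact.

\begin{lem}\label{limit}
If $R/\m^e\cong S/\m^e$ for all $e$, then $R\cong S$.
\end{lem}

\begin{proof}
For $e'\ge e$, the isomorphisms modulo $\m^{e'}$ induce modulo $\m^e$ a coset of a closed subgroup of the algebraic group $\operatorname{Aut}(R/\m^e)$. These cosets decrease with $e'$, so they stabilize. The inverse limit of the sets of isomorphisms is then nonempty.
\end{proof}

\begin{dfn}[\cite{DEI}]
The \emph{$\ell$-jet closure} $(0)\jc\ell\subset R$ is the ideal of elements vanishing on every local $\ell$-jet, with coefficients in any $k$-algebra. The \emph{arc closure} is $(0)\ac=\bigcap_\ell(0)\jc\ell$. We put $R^{[\ell]}=R/(0)\jc\ell$.
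\end{dfn}

These descriptions agree with the original definitions by \cite[Lemma~3.3, Proposition~3.12]{DEI}. If $\fb\subset(0)\jc\ell$, then $R/\fb$ has the same local $\ell$-jets as $R$, and $(R/\fb)^{[\ell]}=R^{[\ell]}$. This applies to $\fb=\m^{\ell+1}$. The ideals $(0)\jc\ell$ decrease with $\ell$, as one sees by composing an $\ell$-jet with the injection
$$A[t]/t^{\ell+1}\to(A[s]/s^{\ell+1})[t]/t^{\ell+2},\qquad t\mapsto st.$$
Chevalley's lemma on decreasing sequences of ideals in a complete local ring now gives, for each $e$,
\begin{equation}\label{chev}
(0)\jc d\subset(0)\ac+\m^e\qquad\text{for }d\gg0.
\end{equation}

The next lemma is the complete version of \cite[Theorem~5.8(b),(c)]{DEI}, with the same proof.

\begin{lem}\label{closed}
If $R$ is reduced or a hypersurface, then $(0)\ac=0$.
\end{lem}

\begin{proof}
In both cases $I$ is integrally closed. Given $g\in\m\setminus I$, the valuative criterion \cite[Theorem~6.8.3]{HS} provides a discrete valuation ring dominating $P$ in which $\ord g<\ord I$. Its completion is $L[[t]]$ for a field $L\supset k$. Reducing modulo $t^{\ord g+1}$ gives a local jet of $R$ on which $g$ does not vanish.
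\end{proof}

\begin{dfn}
An ideal $\fb\subset\m$ of $R$ is \emph{$\Omega$-stable} if $\dd\fb\subset\fb\Omega_R$. The sum $\fs=\fs_R$ of all such ideals is again $\Omega$-stable. We call $R$ \emph{$\Omega$-simple} if $\fs=0$.
\end{dfn}

In the language of \cite{EM}, stability of $\fb$ says that $R$ is an evolution of $R/\fb$.

\begin{lem}\label{stable}
We have $\fs\subset\m^2\cap(0)\ac$, and $R/\fs$ is $\Omega$-simple.
\end{lem}

\begin{proof}
Since $\Omega_R/\m\Omega_R=\m/\m^2$, we have $\fs\subset\m^2$. Since $\Omega_{R/\fs}=\Omega_R/\fs\Omega_R$, the preimage of an $\Omega$-stable ideal of $R/\fs$ is $\Omega$-stable, and so equals $\fs$. Finally, let $\xi\colon R\to A[t]/t^{\ell+1}$ be a local jet and let $\theta=t\,\dd/\dd t$. The derivation $\theta\circ\xi$ takes values in $(t)$. If $\xi(\fs)\subset(t^j)$ with $j\ge1$, stability gives $\theta\xi(\fs)\subset(t^{j+1})$, and hence $\xi(\fs)\subset(t^{j+1})$. Thus $\xi(\fs)=0$.
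\end{proof}

\begin{exa}\label{milnor}
Let $g=x^5+y^5+x^2y^2$ and $R=k[[x,y]]/(g_x,g_y)$. In $R$ we have $g=x^2y^2/5$, which is a unit multiple of the Hessian and so is nonzero. On the other hand $\dd g=0$ in $\Omega_R$, a familiar phenomenon for Artinian algebras (compare \cite{CK}). Thus $0\ne g\in\fs\subset(0)\ac$, and the Milnor and Tjurina algebras of $g$ have the same local jet schemes.

This contradicts \cite[Theorem~1.1]{Mal}. The gap is in Lemma~4.3 there, which applies the universal property of the arc scheme to a map whose target is only a quotient of a power series ring.
\end{exa}

By Zariski's lemma \cite[Lemma~4]{Zar}, a germ admitting a $k$-derivation whose image is not contained in $\m$ is a power series ring over another germ. We may therefore write
$$R/\fs=R_0[[z_1,\dots,z_a]],$$
where $R_0$ \emph{has no smooth factor}, meaning that all its $k$-derivations have image in $\m$. We call $R_0$ a \emph{core} of $R$. It is $\Omega$-simple, because $\Omega$-stable ideals of $R_0$ extend to $\Omega$-stable ideals of $R/\fs$.

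\section{Averaging}\label{averaging}

Put $[r]=\{1,\dots,r\}$. Let $\cH(s,r)$ be the set of sequences $\alpha=(B_1,\dots,B_s)$ of disjoint nonempty subsets of $[r]$ with $\max B_1<\dots<\max B_s$. For $C\subset[s]$ write $\alpha(C)=\bigcup_{i\in C}B_i$. For $\iota\in\cH(r,N)$, set $\iota\alpha=(\iota(B_1),\dots,\iota(B_s))\in\cH(s,N)$. This defines a category $\cH$ whose objects are the nonnegative integers.

\begin{thm}[Graham--Rothschild \cite{GR}]\label{GRthm}
Given $r$ and a finite number of colors, there is an $N$ with the following property. For any colorings of the sets $\cH(s,N)$, $s\le r$, there is an $\iota\in\cH(r,N)$ such that each set $\iota\cH(s,r)$ is monochromatic.
\end{thm}

This is the theorem on parameter words over a one-letter alphabet, applied successively for each $s$. We need a linear consequence of it. The coloring in the proof is borrowed from Straus's treatment of inhomogeneous equations in abelian groups \cite{Str}.

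\begin{lem}\label{mean}
For every $r$ there are $N\ge r$ and integers $\nu_\iota$, $\iota\in\cH(r,N)$, with $\sum\nu_\iota=1$, such that for each $s\le r$ the element $\sum_\iota\nu_\iota[\iota\alpha]\in\Z^{\cH(s,N)}$ is independent of $\alpha\in\cH(s,r)$.
\end{lem}

\begin{proof}
Let $p$ be the number of triples $(s,\alpha,\beta)$ with $s\le r$ and $\alpha,\beta\in\cH(s,r)$. Take $N$ from Theorem~\ref{GRthm} for $(4p)^p$ colors, and consider
$$D\colon\Z^{\cH(r,N)}\to\bigoplus_{(s,\alpha,\beta)}\Z^{\cH(s,N)},\qquad[\iota]\mapsto\bigl([\iota\alpha]-[\iota\beta]\bigr).$$
The sums of coefficients of the elements of $\ker D$ form a subgroup $q\Z$ with $q\geq 0$, and we must show that $q=1$. If not, there is a $\vartheta\in\mathbb R/\Z$ at distance at least $1/3$ from $0$ with $q\vartheta=0$. The homomorphism sending every $[\iota]$ to $\vartheta$ kills $\ker D$. As $\mathbb R/\Z$ is divisible, it factors through $D$. In other words, there are functions $\chi_{\alpha,\beta}\colon\cH(s,N)\to\mathbb R/\Z$ with
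$$\sum_{(s,\alpha,\beta)}\bigl(\chi_{\alpha,\beta}(\iota\alpha)-\chi_{\alpha,\beta}(\iota\beta)\bigr)=\vartheta\qquad\text{for all }\iota.$$
Cut $\mathbb R/\Z$ into $4p$ equal intervals, and color each element of $\cH(s,N)$ by the list of intervals containing its values under the $\chi_{\alpha,\beta}$. For $\iota$ as in Theorem~\ref{GRthm}, the left side is within $1/4$ of $0$, a contradiction.
\end{proof}

Let $E$ be a contravariant functor on $\cH$. Call $u\in E(r)$ \emph{invariant} if, for each $s\le r$, the element $\alpha^*u$ is independent of $\alpha\in\cH(s,r)$. If $E$ takes values in abelian groups, then by the lemma
$$\Av(u)=\sum\nu_\iota\,\iota^*u\in E(r)$$
is invariant for every $u\in E(N)$. Because the weights are integers, there is also a nonabelian version:

\begin{prop}\label{torsor}
Let $G$ be a contravariant functor from $\cH$ to solvable groups of derived length at most $h$. Let $E$ be a contravariant functor to nonempty sets on which $G$ acts naturally and simply transitively. Then every $E(r)$ contains an invariant element.
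\end{prop}

\begin{proof}
We induct on $h$, the case $h=0$ being trivial. The $(h-1)$-st derived subgroups form a subfunctor $G'\subset G$ of abelian normal subgroups, and $E/G'$ is a torsor under $G/G'$. Given $r$, take $N$ and $\nu$ from Lemma~\ref{mean}. By induction there is a $u\in E(N)$ whose class in $E(N)/G'(N)$ is invariant. All the elements $\iota^*u\in E(r)$ then lie in one orbit of the abelian group $G'(r)$, so the affine combination $u'=\sum\nu_\iota\,\iota^*u$ is defined. Restriction maps preserve such combinations. Hence $\alpha^*u'=\sum\nu_\iota(\iota\alpha)^*u$ is independent of $\alpha\in\cH(s,r)$.
\end{proof}

\section{Iterated integrals}\label{integrals}

The topological vector spaces in this section are finite or countable products of copies of $k$. Continuous linear maps between such spaces have closed image, and continuous linear surjections have continuous linear sections.

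Let $\Sh$ be the space of formal series in words in the letters $x_1,\dots,x_n$. It is a commutative algebra under the shuffle product $*$; juxtaposition denotes concatenation. Let $\Sh_{\ge d}$ be the ideal of series involving only words of length at least $d$. We identify $P$ with the closed subalgebra generated by the letters. Let $\partial_i$ be the operator that deletes the last letter of a word ending in $x_i$ and kills all other words. It is a derivation for $*$ extending $\partial/\partial x_i$, and
\begin{equation}\label{ftc}
z=\sum_i(\partial_iz)x_i\qquad\text{for }z\in\Sh_{\ge1}.
\end{equation}

One thinks of a word as an iterated integral along a path starting at the origin. If the path lies in $\Spec R$, then integrals involving $\dd g$ with $g\in I$ should vanish. Accordingly, for words $u,w$ and $g\in I$, set
$$u[g]w=\sum_i(u*\partial_ig)\,x_i\,w,$$
and let $\fj$ be the closed span of these elements. We have $I\subset\fj\subset\Sh_{\ge2}$ and $\fj x_i\subset\fj$. Moreover,
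\begin{equation}\label{der}
\partial_i(u[g]w)=\begin{cases}u[g]\partial_iw&\text{if $w$ is nonempty,}\\ u*\partial_ig&\text{if $w$ is empty.}\end{cases}
\end{equation}
For a word $v$, expand $v*(u[g]w)$ using \eqref{ftc}, the Leibniz rule, and \eqref{der}. Induction on the total length of $v$ and $w$ shows that it lies in $\fj$. Thus $\fj$ is an ideal.

\begin{dfn}
The \emph{algebra of iterated integrals} of $R$ is the $R$-algebra $\cC=\Sh/\fj$. We write $\cC_{\ge d}$ for the image of $\Sh_{\ge d}$.
\end{dfn}

This is a completed form of the algebra constructed by Chen \cite{Chen}, to whom the Hopf algebra of loops used below is also due. By \eqref{der}, the formula $\nabla z=\sum\partial_iz\otimes\dd x_i$ defines a continuous connection $\nabla\colon\cC\to\cC\otimes_R\Omega_R$.

\begin{prop}\label{retract}
If $R$ is $\Omega$-simple, there is a continuous $R$-algebra homomorphism $\rho\colon\cC\to R$ with $\rho(\cC_{\ge2})\subset\m^2$.
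\end{prop}

\begin{proof}
We will show that $\cC$ is a power series ring over $R$, beginning with its closed fiber. Write $\cC/\m\cC=\Sh/\fh$, where $\fh=\fj+\sum x_i*\Sh$. Deconcatenation of words is an algebra homomorphism $\Delta\colon\Sh\to\Sh\widehat\otimes\Sh$ with $\Delta x_i=x_i\otimes1+1\otimes x_i$. Modulo $(\sum x_i*\Sh)\widehat\otimes\Sh$ we thus have $\Delta p\equiv1\otimes p$ for $p\in P$, and therefore
$$\Delta(u[g]w)\equiv\sum_{u=u'u''}u'\otimes u''[g]w+\sum_{w=w'w''}u[g]w'\otimes w''.$$
It follows that $\fh$ is a coideal. So the continuous dual of $\Sh/\fh$ is a sub-bialgebra of the tensor algebra on $n$ primitive generators, and in particular is connected and cocommutative. In characteristic zero such a bialgebra is an enveloping algebra, and is isomorphic as a coalgebra to a symmetric algebra (the Cartier--Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems; see \cite[Appendix~B]{Qui}). Dually,
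$$\cC/\m\cC\cong k[[z]]=\prod_\mu k\,z^\mu,$$
where $z^\mu$ runs over the monomials in an at most countable set of variables $z_j$.

The maximal ideal of $\cC/\m\cC$ is the image of $\cC_{\ge2}$. We can therefore lift the $z_j$ to a family in $\cC_{\ge2}$ tending to zero. This gives a continuous $R$-algebra map
$$\pi\colon R[[z]]=\prod_\mu R\,z^\mu\to\cC$$
which is bijective modulo $\m$. By completeness $\pi$ is surjective. The coefficients of the elements of $\ker\pi$ generate an ideal $\fb\subset\m$, and we claim that $\fb$ is $\Omega$-stable.

Choose lifts $\omega_\mu\in R[[z]]\otimes_R\Omega_R=\prod\Omega_R\,z^\mu$ of the elements $\nabla\pi(z^\mu)$, tending to zero. If $\sum a_\mu z^\mu\in\ker\pi$, then applying $\nabla$ shows that
$$\sum\dd a_\mu\,z^\mu+\sum a_\mu\omega_\mu\in\ker(\pi\otimes1).$$
This kernel is the image of $\ker\pi\otimes_R\Omega_R$, so it lies in $\prod\fb\Omega_R\,z^\mu$. So does the second sum. Hence $\dd a_\mu\in\fb\Omega_R$ for every $\mu$, proving the claim.

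Since $R$ is $\Omega$-simple, $\fb=0$, and $\pi$ is a topological isomorphism. Define $\rho$ by setting every $z_j$ equal to zero. We have $\rho^{-1}(\m^2)\subset\cC_{\ge2}$, and equality holds because both ideals have codimension $n+1$.
\end{proof}

\section{Polarizations of a germ}\label{polar}

For $N\ge0$, let
$$\cP_N=k\bigl[x_{i,B}:1\le i\le n,\ \emptyset\ne B\subset[N]\bigr]\big/\bigl(x_{i,B}\,x_{j,C}:B\cap C\ne\emptyset\bigr).$$
This is a finite-dimensional local algebra. It is graded by the subsets of $[N]$: the degree of a monomial is the union of the sets occurring in it, and homogeneous elements of overlapping degrees have product zero. We write $y_B$ for the component of $y$ of degree $B$. Put $x_B=(x_{i,B})_i$ and $x=\sum_Bx_B$.

\begin{dfn}
Let $\cI_N\subset\cP_N$ be the ideal generated by all $f_j(x)_B$. The \emph{$N$-th polarization} of $R$ is $Q_N(R)=\cP_N/\cI_N$. It is an $R$-algebra via $g\mapsto g(x)$. We write $\M$ for the maximal ideal of $\cP_N$ or of $Q_N(R)$.
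\end{dfn}

For $\iota\in\cH(r,N)$, define $\iota^*\colon\cP_N\to\cP_r$ by sending $x_{\iota(C)}$ to $x_C$ and the other variables to zero. This is functorial, and it satisfies $\iota^*x=x$ and $\iota^*\cI_N=\cI_r$. Its kernel is generated by the homogeneous components whose degrees are not of the form $\iota(C)$. Consequently, every graded automorphism of $\cP_N$ induces one of $\cP_r$. The same holds modulo $\M^d$ and after extending $k$.

The link with iterated integrals is as follows. Put $X_{i,a}=\sum_{\max B=a}x_{i,B}$, and define
$$\langle x_{i_1}\cdots x_{i_s}\rangle=\sum_{a_1<\dots<a_s}X_{i_1,a_1}\cdots X_{i_s,a_s}=\sum_{(B_1,\dots,B_s)\in\cH(s,N)}x_{i_1,B_1}\cdots x_{i_s,B_s}.$$
Since $X_{i,a}X_{j,a}=0$, this is an algebra homomorphism $\Sh\to\cP_N$. It extends $g\mapsto g(x)$ and commutes with every $\iota^*$. The monomials on the right, for varying words, form a basis of $\cP_N$. An element is invariant exactly when its coefficient on such a monomial does not depend on $(B_1,\dots,B_s)$. Thus, for $N\ge d$, the map $\langle\ \rangle$ identifies $\Sh/\Sh_{\ge d}$ with the invariant elements of $\cP_N/\M^d$.

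\begin{lem}\label{eps}
Let $R$ be $\Omega$-simple, let $\rho$ be as in Proposition~\ref{retract}, and let $e\ge1$. There are integers $N\ge d\ge2$ and an $R$-linear map
$$\epsilon\colon Q_N(R)/\M^d\to R/\m^e$$
which preserves constant terms and satisfies $\epsilon\langle z\rangle=\rho(z)\bmod\m^e$ for all $z\in\Sh$.
\end{lem}

\begin{proof}
Choose $d\geq2$ with $\rho(\cC_{\ge d})\subset\m^e$, and apply Lemma~\ref{mean} with $r=d$. We obtain a map $\Av$ from $\cP_N/\M^d$ to the invariant elements of $\cP_d/\M^d$, that is, to $\Sh/\Sh_{\ge d}$. It is $\Sh$-linear, sends $1$ to $1$, and preserves constant terms. It suffices to show that it carries $\cI_N$ into the image of $\fj$, since we may then take $\epsilon=\rho\circ\Av$.

Repeat the construction of $\cP_r/\M^d$ with additional letters $y_1,\dots,y_c$, and let $E(r)$ be the part that is linear in the new variables. The substitution $y_{j,B}\mapsto f_j(x)_B$ defines a natural map $\sigma\colon E(r)\to\cP_r/\M^d$ whose image is the image of $\cI_r$. For $U\in E(N)$ we have $\Av(\sigma U)=\sigma(\Av U)$. The invariant element $\Av U$ is a linear combination of elements $\langle u\,y_j\,w\rangle$, where $u,w$ are words in the $x_i$.

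Write $X_a=(X_{i,a})_i$. By Taylor's formula,
$$\sum_{\max B=a}f_j(x)_B=f_j(X_1+\dots+X_a)-f_j(X_1+\dots+X_{a-1})=\sum_i(\partial_if_j)(X_1+\dots+X_{a-1})\,X_{i,a}.$$
Substituting this, and using the multiplicativity of $\langle\ \rangle$ on $\cP_{a-1}$, we find $\sigma\langle u\,y_j\,w\rangle=\langle u[f_j]w\rangle$, as required.
\end{proof}

We give two applications. The first detects smooth factors.

\begin{prop}\label{nofactor}
Let $R$ be $\Omega$-simple with no smooth factor. There is an $N$ such that, for every $k$-vector space $E$, every solution $w\in(Q_N(R)\otimes E)^n$ of $Df(x)w=0$ has $w_\emptyset=0$.
\end{prop}

\begin{proof}
Applying linear functionals, we may assume $E=k$. By the Artin--Rees lemma there is an $e$ such that every $v\in R^n$ with $Df\cdot v\equiv0\pmod{\m^e}$ is congruent modulo $\m$ to an exact solution. Exact solutions are derivations of $R$, so such a $v$ has zero constant term. Take $N$ and $\epsilon$ from Lemma~\ref{eps}, and apply this to $\epsilon(w)$.
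\end{proof}

The second application detects isomorphisms. Let $R=P/I$ and $S=P/I'$ both have embedding dimension $n$, and fix a field $K\supset k$. We write $R\preceq S$ if there are a Borel subgroup $\cB\subset\GL_n(K)$ and an $L\in\GL_n(K)$ such that, for every $N$, there is a $y\in(Q_N(R)\otimes K)^n$ with
\begin{equation}\label{tri}
y\equiv\sum_BL_Bx_B\pmod{\M^2},\qquad L_B\in L\cB,\qquad g(y)=0\ \text{ for all }g\in I'.
\end{equation}

\begin{prop}\label{compare}
If $R$ and $S$ are $\Omega$-simple and $R\preceq S\preceq R$, then $R\cong S$.
\end{prop}

\begin{proof}
Fix $e\ge2$, and take $d$, $N$, and $\epsilon$ from Lemma~\ref{eps} for $R$. We work in the algebras $(\cP_r/\M^d)\otimes K$, and write $\cI_r,\cI'_r$ for the ideals there that come from $I,I'$.

Let $E(r)$ be the set of graded $K$-algebra automorphisms $\psi$ such that $\psi(\cI'_r)=\cI_r$ and $\psi(x_B)\equiv L_Bx_B\pmod{\M^2}$ with $L_B\in L\cB$ for all $B$. This set is nonempty. Indeed, lift a vector $y$ as in \eqref{tri} and put $\psi(x_B)=y_B$. Then $\psi$ is an automorphism with $\psi(\cI'_r)\subset\cI_r$. The same argument applied to $S\preceq R$ gives $\dim\cI_r\le\dim\cI'_r$, so the inclusion is an equality.

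Let $G(r)$ be the group of graded automorphisms that preserve $\cI_r$ and whose linear parts $L_B$ all lie in $\cB$. It acts simply transitively on $E(r)$, naturally in $r$. The automorphisms with trivial linear part form a nilpotent group of class at most $d$. Hence $G(r)$ is solvable, of derived length bounded in terms of $n$ and $d$. By Proposition~\ref{torsor} there is an invariant $\psi\in E(N)$.

The entries of $\psi(x)$ are then invariant. So $\psi(x)=\langle z\rangle$ for a vector $z$ with entries in $(\Sh_{\ge1}/\Sh_{\ge d})\otimes K$ and with invertible linear part. For $g\in I'$ we have $\langle g(z)\rangle=\psi(g(x))\in\cI_N$, and hence
$$g(\rho(z))=\rho(g(z))=\epsilon\langle g(z)\rangle=0\quad\text{in }(R/\m^e)\otimes K.$$
Since $\rho(\cC_{\ge2})\subset\m^2$, the vector $\rho(z)$ also has invertible linear part. It therefore defines a surjection $(S/\m^e)\otimes K\to(R/\m^e)\otimes K$. By symmetry the two algebras have the same dimension, so they are isomorphic. The Nullstellensatz gives $R/\m^e\cong S/\m^e$ over $k$, and Lemma~\ref{limit} finishes the proof.
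\end{proof}

\section{Endomorphisms of the tangent sheaf}\label{endos}

To let the order of the jets tend to infinity, we will replace $k[t]/t^{\ell+1}$ by an ultraproduct of such rings. Only the following properties of that ring are needed.

\begin{dfn}
A \emph{parameter ring} is a commutative $k$-algebra $\Lambda$ with an element $t$ such that, writing $\n=t\Lambda$ and $\n_\infty=\bigcap_jt^j\Lambda$:
\begin{enumerate}
\item $\Lambda/\n_\infty\cong k[[t]]$ as a $k[t]$-algebra;
\item for every $\lambda\in k^\times$, the element $t-\lambda$ is a unit, and there is a $k$-automorphism of $\Lambda$ (a \emph{dilation}) sending $t$ to $\lambda t$;
\item some $k$-derivation $\theta$ of $\Lambda$ maps $\n$ injectively into $\n$.
\end{enumerate}
\end{dfn}

Note that any element killed by a power of $t$ lies in $\n_\infty$. Fix a parameter ring. For a finite-dimensional local $k$-algebra $A$, set
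$$F_R(A)=\{\xi\in(\m_A\otimes\n)^n:f(\xi)=0\}.$$
This is the set of local homomorphisms $R\to k\oplus(\m_A\otimes\n)$, so it does not depend on the presentation of $R$. The goal of this section is the following.

\begin{thm}\label{cores}
If the functors $F_R$ and $F_S$ are isomorphic, then $R$ and $S$ have isomorphic cores.
\end{thm}

We first observe that $F_R=F_{R/\fs}$. Let $\xi\in F_R(A)$, and suppose $\xi(\fs)\subset\m_A^j\otimes\n$. Stability of $\fs$ gives $\theta\xi(\fs)\subset\m_A^{j+1}\otimes\n$. Since $\theta$ is injective on $\n$, we get $\xi(\fs)\subset\m_A^{j+1}\otimes\n$, and by induction $\xi(\fs)=0$.

We may thus assume that $R=R_0[[z_1,\dots,z_a]]$, with $R_0$ a core. For the rest of this section, $n$ and $f$ refer to a minimal presentation of $R_0$, and $Df$ acts on a vector of length $n+a$ through its first $n$ entries.

Given $\xi\in F_R(A)$ and a finite $A$-module $M$, let $A\oplus M$ be the trivial square-zero extension. The fiber of $F_R(A\oplus M)\to F_R(A)$ over $\xi$ is
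$$T_\xi(M)=\{v\in(M\otimes\n)^{n+a}:Df(\xi)v=0\}.$$
This is a functor of the triple $(A,\xi,M)$. Together with its linear structure, it is determined by the abstract functor $F_R$.

\begin{dfn}
Let $\cA$ be the $k$-algebra of natural linear endomorphisms of $T$, and let $\fc\subset\cA$ be the two-sided ideal generated by commutators. Let $\V$ be the $\cA$-module $T_0(k)=\n^n\oplus\n^a$.
\end{dfn}

Multiplication by any element of $\Lambda$ belongs to $\cA$. Dilations are automorphisms of $F_R$, so they act on $\cA$ by conjugation and preserve $\fc$.

The next lemma is a nonlinear version of the commutativity of the center of a form \cite{Har}. It rests on the symmetry of second derivatives.

\begin{lem}\label{lift}
Let $\xi\in F_R(A)$, let $\eta\in F_R(A\oplus M)$ lift $\xi$, and let $v\in T_\xi(A)$. For every $\gamma\in\fc$, the vector $\gamma v$ lifts to $T_\eta(A\oplus M)$.
\end{lem}

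\begin{proof}
Write $\eta=\xi+w$ with $w\in T_\xi(M)$, and put $H(v,w)=\sum(\partial_i\partial_jf)(\xi)v_iw_j$. Let $\equiv$ denote congruence modulo $Df(\xi)(M\otimes\n)^n$. Then $v$ lifts to $T_\eta(A\oplus M)$ if and only if $H(v,w)\equiv0$. We claim that, for all $v\in T_\xi(A)$, $w\in T_\xi(M)$, and $\alpha\in\cA$,
\begin{equation}\label{adjoint}
H(\alpha v,w)\equiv H(v,\alpha w).
\end{equation}

Let $A'$ be the trivial extension of $A$ by $M\oplus A$, and let $\xi'=\xi+(w,v)\in F_R(A')$. Make $M'=A\oplus M\oplus M$ an $A'$-module by letting $(m,b)\in M\oplus A$ act as
$$(m,b)\cdot(b_1,m_1,m_2)=(0,0,b_1m-bm_1).$$
Symmetry of second derivatives shows that $(v,w,0)\in T_{\xi'}(M')$. By naturality, $\alpha$ sends this vector to $(\alpha v,\alpha w,z)$ for some $z$. The last component of the equation defining $T_{\xi'}(M')$ now reads
$$Df(\xi)z+H(\alpha v,w)-H(v,\alpha w)=0,$$
which proves \eqref{adjoint}.

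Applying \eqref{adjoint} to $\alpha$, $\beta$, and $\beta\alpha$ in turn gives $H(\alpha\beta v,w)\equiv H(v,\beta\alpha w)\equiv H(\beta\alpha v,w)$. Therefore $H(\alpha_1[\alpha,\beta]\alpha_2v,w)\equiv H([\alpha,\beta]\alpha_2v,\alpha_1w)\equiv0$ for all $\alpha_1,\alpha_2\in\cA$.
\end{proof}

Put $\V_j=(t^j\n)^n\oplus\n^a$ and $\V_\infty=\bigcap_j\V_j$. We write $\ad_t(\alpha)=t\alpha-\alpha t$.

\begin{lem}\label{local}
For all sufficiently large $N$:
\begin{enumerate}
\item $0\oplus\n^a\subset\fc^N\V\subset\V_\infty$;
\item $\ad_t^N(\alpha)\V\subset\V_\infty$ for every $\alpha\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\End_k(\n^a)$ acts naturally on the summand $M\otimes\n^a$ of $T_\xi(M)$, and so embeds in $\cA$ as a nonunital subalgebra. Since $\n$ is infinite-dimensional, this algebra is a ring of $2\times2$ matrices, and hence equals its own commutator ideal. The projection onto this summand is thus an idempotent in $\fc$, which gives the first inclusion for every $N$.

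It suffices to prove the other inclusions for one $N$. Take the $N$ given by Proposition~\ref{nofactor} for $R_0$, and put $Q=Q_N(R_0)$. The points of $F_R$ used below have their last $a$ coordinates equal to zero.

For (1), let $Q^{(j)}\subset Q$ be the sum of the components of degrees $B\subset[j]$. Then $Q^{(0)}=k$, and $Q^{(j)}$ is a trivial square-zero extension of $Q^{(j-1)}$. Since all components of $f(x)$ vanish in $Q$, we have compatible points
\begin{equation}\label{xi}
\xi_j=\sum_{\emptyset\neq B\subset[j]}x_B\,t^{|B|}\in F_R(Q^{(j)}).
\end{equation}
Applying Lemma~\ref{lift} $N$ times shows that every $v\in\fc^N\V$ is the constant term $w_\emptyset$ of some $w\in T_{\xi_N}(Q)$. Put $w'=\sum_Bt^{N-|B|}w_B$. Then
$$(Df(x)w')_B=t^{N-|B|}\sum_{C\subset B}Df(x)_C\,t^{|C|}w_{B\setminus C}=t^{N-|B|}(Df(\xi_N)w)_B=0.$$
By Proposition~\ref{nofactor}, the first $n$ entries of $w'_\emptyset=t^Nv$ vanish. Hence $v\in\V_\infty$.

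For (2), we repeat this calculation with $t$ replaced by $h=t(t-s)$, where $s$ is a new variable. Let $k[s]_{\le j}$ be the space of polynomials of degree at most $j$, and set
$$A=\bigoplus_BQ_B\otimes k[s]_{\le|B|},\qquad M=\bigoplus_BQ_B\otimes(k[s]_{\le N-|B|})^\vee,\qquad\xi=\sum_{B\neq\emptyset}x_B\,h^{|B|}.$$
Here $A$ is a finite-dimensional local subalgebra of $Q[s]$, and $\xi\in F_R(A)$. We make $M$ an $A$-module using the rule $(q\phi)(p)=\phi(qp)$ for a polynomial $q$ and a functional $\phi$. We extend the evaluation of $\n$-valued functionals $\Lambda$-linearly to polynomials with coefficients in $\Lambda$.

Given $v\in\V$, let $\tilde v\in(M\otimes\n)^{n+a}$ be the element of degree $\emptyset$ with $\tilde v(p)=p(t)v$. It vanishes on multiples of $t-s$. Since $Df(x)_\emptyset=0$, this shows that $\tilde v\in T_\xi(M)$. Let $w=\alpha\tilde v$. By naturality, $w_\emptyset(s^j)=\alpha(t^jv)$ for $j\le N$. Put $w'=\sum_Bw_B(h^{N-|B|})$. Then
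$$(Df(x)w')_B=(Df(\xi)w)_B\bigl(h^{N-|B|}\bigr)=0,$$
while
$$w'_\emptyset=t^N\sum_j(-1)^j\binom Njt^{N-j}\alpha(t^jv)=t^N\ad_t^N(\alpha)v.$$
We conclude by Proposition~\ref{nofactor}, as before.
\end{proof}

\begin{lem}\label{intrinsic}
For all sufficiently large $N$, the subspace $\V_\infty$ is the intersection of the $\cA$-submodules of $\V$ that have finite codimension and contain $\fc^N\V$. In particular, it is an $\cA$-submodule depending only on the functor $F_R$.
\end{lem}

\begin{proof}
By Lemma~\ref{local}(1), $\V_j=t^j\V+\fc^N\V$. On a finite-dimensional quotient module of $\V$, the operator $t$ has no nonzero eigenvalue, so it is nilpotent. Every submodule as in the statement therefore contains some $\V_j$. Conversely, the identity
$$\alpha t^j=\sum_i(-1)^i\binom jit^{j-i}\ad_t^i(\alpha)$$
and Lemma~\ref{local}(2) give $\V_j\subset\cA\V_j\subset\V_{j-N}$ for $j\geq N$. So the $\cA\V_j$ are submodules as in the statement, and their intersection is $\V_\infty$.
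\end{proof}

Thus $\cA$ acts on $\overline\V=\V/\V_\infty=k^n\otimes tk[[t]]$. On this module $\fc^N$ and all the operators $\ad_t^N(\alpha)$ act as zero.

\begin{lem}\label{flag}
There is a complete flag $0=V_0\subset\dots\subset V_n=k^n$ such that each $V_i\otimes tk[[t]]$ is an $\cA$-submodule of $\overline\V$. On each successive quotient, every element of $\cA$ acts as multiplication by a power series.
\end{lem}

\begin{proof}
Take a maximal chain of subspaces $V_i$ for which $V_i\otimes tk[[t]]$ is a submodule. Let $U=W\otimes tk[[t]]$ be one of the successive quotients, and let $U'=\{u\in U:\fc u=0\}$. This is an $\cA$-submodule stable under dilations, and it is nonzero because $\fc$ acts nilpotently.

If $tu\in U'$ and $\gamma\in\fc$, then $0=\ad_t^N(\gamma)u=t^N\gamma u$, so $u\in U'$. Hence $U'$ is the intersection of $U$ with a $k((t))$-subspace of $W\otimes k((t))$. That subspace is stable under dilations, so its reduced echelon basis has constant entries. Thus $U'=W'\otimes tk[[t]]$ for a subspace $W'\subset W$, and maximality forces $W'=W$.

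It follows that $\cA$ acts on $U$ through a commutative algebra containing $k[[t]]$. Each $\alpha$ then acts by a series $\alpha(t)=\sum\alpha_jt^j$ with $\alpha_j\in\End(W)$. Since dilations normalize $\cA$, we have $[\alpha(t),\beta(\lambda t)]=0$ for all $\alpha,\beta\in\cA$ and $\lambda\in k^\times$. So all the coefficients $\alpha_i,\beta_j$ commute, and they have a common eigenvector. By maximality, $\dim W=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cores}]
As with $R$, we may assume that $S$ is a power series ring over a core $S_0$, say of embedding dimension $n'$. For clarity, write $t'$ for the parameter on the side of $S$. Let $\Phi\colon F_R\to F_S$ be an isomorphism. It identifies the two algebras $\cA$, and by Lemma~\ref{intrinsic} it induces an isomorphism of $\cA$-modules
$$\phi\colon k^n\otimes tk[[t]]\to k^{n'}\otimes t'k[[t']].$$

Take the flag of Lemma~\ref{flag}, and put $U_i=\phi(V_i\otimes tk[[t]])$. Being $\cA$-submodules, the $U_i$ are $k[[t']]$-submodules. Each $U_i/U_{i-1}$ is finitely generated over $k[[t']]$ and infinite-dimensional over $k$, so it has rank at least one. Hence $n'\ge n$. By symmetry $n'=n$, and all these ranks equal one. Moreover, $t'$ acts on $U_i/U_{i-1}\cong tk[[t]]$ as multiplication by a power series, necessarily nonzero. So $U_i/U_{i-1}$ is torsion-free.

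Let $K=k((t'))$, and choose a basis $b_1,\dots,b_n$ of $k^n$ adapted to the flag. For $j\ge1$, define a $K$-linear map $L_j\colon K^n\to K^n$ by $L_j(b_i)=\phi(b_it^j)$. The vector $\phi(b_it^j)$ is nonzero in $U_i/U_{i-1}$. Therefore $L_j$ is invertible, and carries the flag $V_\bullet\otimes K$ to the flag $K\cdot U_\bullet$, which does not depend on $j$. In other words, $L_j\in L_1\cB$ for all $j$, where $\cB$ is the stabilizer of $V_\bullet\otimes K$.

Now, for any $N$, apply $\Phi$ to the point $\xi_N\in F_R(Q_N(R_0))$ defined by \eqref{xi}. Keep the coordinates belonging to $S_0$, and map $\n$ to $t'k[[t']]\subset K$. The result is a solution $y\in(Q_N(R_0)\otimes K)^n$ of the equations of $S_0$. Naturality of $\Phi$ gives
$$y\equiv\sum_BL_{|B|}x_B\pmod{\M^2}.$$
Thus $R_0\preceq S_0$. By symmetry $S_0\preceq R_0$, and Proposition~\ref{compare} gives $R_0\cong S_0$.
\end{proof}

\section{The main result}\label{proofs}

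Fix a nonprincipal ultrafilter on the positive integers, and let $k^*$ be the corresponding ultrapower of $k$. It is algebraically closed of characteristic zero, so everything proved so far applies over $k^*$.

Let $R_i=P/I_i$ be a sequence of germs. For each $e$, the ultraproduct of the ideals $(I_i+\m^e)/\m^e$ is an ideal of $k^*[[x]]/\m^e$. These ideals map onto one another as $e$ decreases. They therefore define a germ $R$ over $k^*$, the \emph{limit} of the sequence, such that $R/\m^e$ is the ultraproduct of the $R_i/\m^e$.

For each $d$, the algebra $R^{[d]}$ is the ultraproduct of the $R_i^{[d]}$. To see this, grade the coordinate ring of the local $d$-jet scheme by giving weight $j$ to the coefficients of $t^j$. Then $(0)\jc d/\m^{d+1}$ is the kernel of a linear map from $R/\m^{d+1}$ to the part of weight at most $d$. This is computed from $I+\m^{d+1}$ by linear algebra in bounded dimension, which commutes with ultraproducts.

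\begin{proof}[Proof of Theorem~\ref{uniform}]
Suppose that the theorem fails for some $n$ and $d$. Then there are germs $R_i,S_i$ and integers $\ell_i\ge i$ with
$$J_{\ell_i}(R_i)_o\cong J_{\ell_i}(S_i)_o,\qquad R_i^{[d]}\not\cong S_i^{[d]},$$
and with $R_i$ of embedding dimension at most $n$. By Lemma~\ref{vertex}, after passing to a subsequence, all these germs have the same embedding dimension. Let $R$ and $S$ be their limits.

Let $\Lambda$ be the ultraproduct of the rings $k[t]/t^{\ell_i+1}$. It is a parameter ring over $k^*$. Indeed, taking coefficients gives a surjection $\Lambda\to k^*[[t]]$ with kernel $\bigcap t^j\Lambda$, and the other two conditions hold in every factor, with $\theta=t\,\dd/\dd t$.

A finite-dimensional local $k^*$-algebra $A$ is, through its structure constants, an ultraproduct of local $k$-algebras $A_i$ of the same dimension. Homomorphisms between such algebras are likewise ultraproducts of homomorphisms. The set $F_R(A)$ is the ultraproduct of the sets of $A_i$-points of $J_{\ell_i}(R_i)_o$ supported at the vertex. Using Lemma~\ref{vertex}, choose for each $i$ an isomorphism between the local rings at the two vertices modulo the $i$-th powers of their maximal ideals. Since $\m_{A_i}^i=0$ for almost all $i$, these choices give an isomorphism of functors $F_R\cong F_S$.

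By Theorem~\ref{cores}, $R$ and $S$ have isomorphic cores. The germs $R/\fs_R$ and $S/\fs_S$ have the same embedding dimension by Lemma~\ref{stable}, so they are isomorphic. The same lemma then gives
$$R^{[d]}=(R/\fs_R)^{[d]}\cong(S/\fs_S)^{[d]}=S^{[d]}.$$
Hence $R_i^{[d]}\cong S_i^{[d]}$ for almost all $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{reduced}]
Since $R$ and $R/(0)\ac$ have the same local jet schemes, (2) implies (1). If (1) holds, Theorem~\ref{uniform} gives $R^{[d]}\cong S^{[d]}$ for all $d$. By \eqref{chev}, it follows that
$$R/\bigl((0)\ac+\m^e\bigr)\cong S/\bigl((0)\ac+\m^e\bigr)$$
for all $e$, and Lemma~\ref{limit} gives (2). The corollary follows from Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyper}]
By Lemma~\ref{vertex}, we may assume that $f,g\in\m^2$; in particular $\tau\ge1$. Put $e=2\tau+1$. We claim that there is a $d$, depending only on $n$ and $e$, such that $(0)\jc d\subset\m^e$ in $P/(p)$ for every $p\in\m^2$. If not, choose $p_i$ for which this fails with $d=i$. The limit of the germs $P/(p_i)$ is defined by one equation and satisfies $(0)\jc d\not\subset\m^e$ for all $d$. This contradicts \eqref{chev} and Lemma~\ref{closed}.

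Take $\ell_0$ from Theorem~\ref{uniform} for this $d$. Then $R/\m^e\cong S/\m^e$, so after a change of coordinates $(f)+\m^e=(g)+\m^e$. The bound on the Tjurina number shows that $f\notin\m^e$. Hence a unit multiple of $g$ is congruent to $f$ modulo $\m^{2\tau+1}$. By finite determinacy \cite{BGM}, any series congruent to $f$ modulo $\m^{2\tau+1}$ defines a germ isomorphic to $R$.
\end{proof}

\section{Further questions}\label{questions}

We end with one more consequence of the proof and some problems it leaves open.

\begin{rem}
The ring $k[[t]]$ is itself a parameter ring, and for this choice $F_R$ is the formal neighborhood of the constant arc in the local arc scheme $J_\infty(R)_o$. By Theorem~\ref{cores}, this pointed scheme determines a reduced germ up to smooth factors. The smooth factors cannot be recovered, since $k[[x]]$ and $k[[x,y]]$ both give an infinite-dimensional affine space. Is the base point needed? The proof of Lemma~\ref{vertex} uses finite type in an essential way.
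\end{rem}

\begin{rem}
Our argument gives no explicit value for $\ell_0$. Can one take $\ell_0$ in Corollary~\ref{hyper} to be polynomial in $n$ and $\tau$? One may also ask how much of a reduced singularity is determined by the reduced schemes underlying its local jet schemes.
\end{rem}

\begin{rem}
The results of Section~\ref{averaging} do not involve the ground field, but we use characteristic zero in Lemma~\ref{stable}, in Zariski's lemma, and in Proposition~\ref{retract}. In characteristic $p$, an equation in $x_1^p,\dots,x_n^p$ imposes no condition on tangent vectors, so the method of Section~\ref{endos} would have to use higher Hasse--Schmidt derivations. We do not know whether Theorem~\ref{main} holds in that setting.
\end{rem}

\end{document}
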